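\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{Main}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\def\C{\mathbb{C}}\def\P{\mathbb{P}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\HH{\mathbb{H}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\title{The zeros of the Hodge polynomial of a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The primitive Hodge numbers of a smooth projective hypersurface are the coefficients of a
polynomial with only real zeros. We determine the dimensions in which this extends to all complete
intersections: it is true up to dimension four and false in every higher dimension. In fact, the zeros
which occur are dense in the complex plane. For equations of equal degree we prove that the zeros are real
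in arbitrary dimension and codimension. In particular, the primitive Hodge numbers are then log-concave.
\end{abstract}
\maketitle

\section{Introduction}
Let $X=X_n(d_1,\dots,d_r)\subset\P^{n+r}$ be a smooth complex complete intersection of dimension $n$, given
by equations of degrees $d_i\ge2$. Write $h_p$ for the Hodge number of type $(p,n-p)$ of its primitive middle
cohomology, and consider the {\em Hodge polynomial}
$$H_X(t)=\sum_{p=0}^n h_pt^p.$$
Two properties of this polynomial describe the shape of the Hodge numbers:

\vspace{2mm}

\noindent$\bullet$ \ {\em log-concavity}: $h_p^2\ge h_{p-1}h_{p+1}$ for all $p$;\\
$\bullet$ \ {\em real-rootedness}: all the zeros of $H_X$ are real (or $H_X=0$).

\vspace{2mm}

By Newton's inequalities the second property implies the first.

For hypersurfaces both are known. By \cite{Griffiths}, $h_p$ is the number of vectors in
$\{1,\dots,d-1\}^{n+2}$ with sum $(p+1)d$, and the corresponding polynomials were studied in combinatorics:

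\vspace{2mm}

\cite{Frobenius} proved real-rootedness in the limit $d\to\infty$, that is, for the Eulerian polynomials,

\cite{Ath14,Ath16} treated them as local $h$-polynomials of edgewise subdivisions and proved $\gamma$-positivity,

\cite{Leander} and \cite{Zhang} proved real-rootedness for all $n$ and $d$.

\vspace{2mm}

This leaves the question whether $H_X$ is real-rooted in higher codimension. The answer is as follows.

\begin{Main}
(a) If $n\le4$, then $H_X$ is real-rooted for every multidegree.

(b) For every $n\ge5$ there are infinitely many multidegrees for which $H_X$ is not real-rooted.

(c) The zeros of the nonzero polynomials $H_X$, for all $n$ and all multidegrees, are dense in $\C$.

(d) If $d_1=\cdots=d_r$, then $H_X$ is real-rooted for every $n$ and $r$.
\end{Main}

Parts (b) and (c) are proved in \S\ref{Sec.Counterexample}, using the multidegrees $(d,2,\dots,2)$. An explicit
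counterexample is the fivefold cut out by one equation of degree $10^4$ and $10^6$ quadrics.
Parts (a) and (d) are proved in \S\ref{Sec.Real}. The proof of (d) runs over all the codimensions at once, and does
not use the known result for hypersurfaces. It also shows that the zeros interlace when $X$ is cut by a hyperplane,
or by one more hypersurface of the same degree.

We expect the weaker property to survive.

\vspace{2mm}

{\bf Conjecture.} {\em The sequence $h_0,\dots,h_n$ is log-concave for every smooth complete intersection.}

\vspace{2mm}

We prove this only in the cases (a) and (d). By (c), the general case cannot be reached through a zero-free region
common to all the $H_X$. We also note that the question treated here is the continuation of the one answered in
\cite{Leander,Zhang}; we do not know of a place where it is stated as a conjecture for $r\ge2$.

\section{Background}\label{Sec.Background}
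\subsection{The $\chi_y$-genus}
By the Lefschetz theorem, $\chi(X,\Omega^p_X)=(-1)^{n-p}h_p+(-1)^p$. We replace $t$ by the variable $b$,
where $t=\frac{b+1}{b-1}$, and put
$$R_X(b)=\sum_{p=0}^nh_p(b+1)^p(b-1)^{n-p},\qquad
P_X(b)=\sum_{p=0}^n\chi(X,\Omega^p_X)(1+b)^p(1-b)^{n-p}.$$
The second polynomial is a form of Hirzebruch's $\chi_y$-genus. The two are related by
\begin{equation}\label{eq:RP}
R_X(b)=P_X(b)-\frac{(1-b)^{n+1}-(-1-b)^{n+1}}{2}.
\end{equation}
Clearly $H_X$ is real-rooted if and only if $R_X$ is.

Suppose $R_X\ne0$. Then $R_X$ has degree $n$ and positive leading coefficient $\sum h_p$.
It has the parity of $n$, as $h_p=h_{n-p}$. Its real zeros lie in $[-1,1]$, since for real $b$ with $|b|>1$
all the products $(b+1)^p(b-1)^{n-p}$ have the same sign.

\begin{Example}\label{Ex.Small}
$\bullet$ For $n=0$ one has $R_X=d_1\cdots d_r-1$. For a curve of genus $g$ one has $R_X=2gb$.
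\\$\bullet$ For a quadric, $R_X=(b^2-1)^{n/2}$ if $n$ is even and $R_X=0$ if $n$ is odd. It is classical that
the odd dimensional quadrics are the only complete intersections with $r\ge1$ and $R_X=0$.
\\$\bullet$ The canonical bundle of $X$ is $\mathcal{O}_X(\sum d_i-n-r-1)$. Thus, for $n\ge1$, one has
$h_0=h_n=0$ exactly when $\sum d_i<n+r+1$.
\end{Example}

\subsection{Interlacing}
Let $\HH$ be the open upper half-plane. We use the following standard fact. A real rational function $\varphi$ is
holomorphic on $\HH$ with $\im\varphi\ge0$ if and only if
\begin{equation}\label{eq:Pick}
\varphi(b)=\alpha b+\beta-\sum_j\frac{c_j}{b-b_j},\qquad \alpha\ge0,\quad c_j>0,\quad \beta,b_j\in\R.
\end{equation}
If such a function is not constant, then $\im\varphi>0$ on $\HH$.

For real polynomials $f$ and $g\ne0$ we write $f\prec g$ if $g$ has only real zeros and $\im(f/g)\le0$ on $\HH$.
When $\deg f=\deg g-1$ and both leading coefficients are positive, this means that the zeros of $f$ are real and
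weakly interlace those of $g$. If $g$ has only real zeros, then $g'\prec g$ and $0\prec g$.

\section{The counterexample}\label{Sec.Counterexample}
We write $[u^n]F$ for the coefficient of $u^n$ in a power series $F$. Set
$$D=\prod_{i=1}^rd_i,\qquad S_j=\sum_{i=1}^r(d_i^j-1)-(n+1),\qquad Q(u)=u\coth u-bu,$$
and define polynomials $L_j(b)$ by $-\log Q(u)=\sum_{j\ge1}L_j(b)u^j$. The next statement is Hirzebruch's formula
\cite[\S\S21--22]{Hirzebruch}, rewritten in the variable $b$.

\begin{Proposition}\label{Prop.Formula}
\ $\displaystyle P_X(b)=D\cdot[u^n]\frac{Q(u)^{n+r+1}}{\prod_iQ(d_iu)}
=D\cdot[u^n]\exp\Big(\sum_{j\ge1}S_jL_j(b)u^j\Big).$
\end{Proposition}
\begin{proof}
Let $x_1,\dots,x_n$ be the Chern roots of $T_X$. The Riemann--Roch theorem gives
$$P_X(b)=\int_X\prod_{k=1}^n x_k\frac{(1-b)+(1+b)e^{-x_k}}{1-e^{-x_k}}
=\int_X\prod_{k=1}^n2\,Q\Big(\frac{x_k}2\Big)=\int_X\prod_{k=1}^nQ(x_k).$$
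In $K$-theory $T_X=(n+r+1)\mathcal{O}(1)-\mathcal{O}-\sum_i\mathcal{O}(d_i)$. As $Q(0)=1$ and $\deg X=D$, we get the first
expression. Taking the logarithm of the fraction gives the second.
\end{proof}

\begin{Example}\label{Ex.Low}
The first polynomials $L_j$ are
$$L_1=b,\quad L_2=\tfrac{b^2}2-\tfrac13,\quad L_3=\tfrac{b^3-b}3,\quad
L_4=\tfrac{b^4}4-\tfrac{b^2}3+\tfrac7{90},\quad L_5=\tfrac{b^5}5-\tfrac{b^3}3+\tfrac{2b}{15}.$$
They give the following.

\noindent$\star$ For $n=2$: \ $P_X(0)=-\frac13DS_2$.

\noindent$\star$ For $n=3$: \ $P_X'(0)=-\frac13D(S_1S_2+S_3)$.

\noindent$\star$ For $n=4$: \ $P_X=D(\alpha_4b^4-\beta_4b^2+\gamma_4)$, where
\begin{align*}
24\alpha_4&=S_1^4+6S_1^2S_2+3S_2^2+8S_1S_3+6S_4,\\
6\beta_4&=S_1^2S_2+S_2^2+2S_1S_3+2S_4,\\
90\gamma_4&=5S_2^2+7S_4.
\end{align*}
$\star$ For $n=5$: \ $P_X=D(\alpha_5b^5-\beta_5b^3+\gamma_5b)$, where
\begin{align*}
120\alpha_5&=S_1^5+10S_1^3S_2+15S_1S_2^2+20S_1^2S_3+20S_2S_3+30S_1S_4+24S_5,\\
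18\beta_5&=S_1^3S_2+3S_1S_2^2+3S_1^2S_3+5S_2S_3+6S_1S_4+6S_5,\\
90\gamma_5&=5S_1S_2^2+10S_2S_3+7S_1S_4+12S_5.
\end{align*}
\end{Example}

For the rest of this section $X$ is cut out by one equation of degree $d$ and $q$ quadrics. Then
\begin{equation}\label{eq:S}
S_j=d^j+(2^j-1)q-n-2.
\end{equation}
In the range $d\ll q\ll d^2$ the quadrics dominate $S_1$, while the single large degree dominates all the other $S_j$.

\begin{Proposition}\label{Prop.Fails}
Let $n\ge5$, $d=k^2$ and $q=k^3$. Then $H_X$ has a non-real zero for all sufficiently large $k$.
\end{Proposition}
\begin{proof}
In Proposition \ref{Prop.Formula} put $b=w/k$ and replace $u$ by $u/d$. By (\ref{eq:S}), as $k\to\infty$,
$$d^{-1}S_1L_1(w/k)\to w,\qquad d^{-j}S_jL_j(w/k)\to L_j(0)\quad(j\ge2).$$
Also $\exp\sum_{j\ge2}L_j(0)u^j=\tanh(u)/u$. The correction term in (\ref{eq:RP}) stays bounded. Hence,
coefficient by coefficient,
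$$\frac{R_X(w/k)}{Dd^n}\longrightarrow A_n(w):=[u^n]\Big(e^{wu}\,\frac{\tanh u}{u}\Big).$$
These polynomials satisfy $A_n'=A_{n-1}$. From $\tanh(u)/u=1-\frac13u^2+\frac2{15}u^4-\cdots$ we get
$$A_5(w)=\frac w{360}\,(3w^4-20w^2+48).$$
Since $20^2<4\cdot3\cdot48$, the polynomial $A_5$ has non-real zeros. By Rolle's theorem so does $A_n$ for every $n\ge5$.
By Hurwitz's theorem the same holds for $R_X$ when $k$ is large.
\end{proof}

\begin{Example}
Take $n=5$, $d=10^4$, $q=10^6$. By (\ref{eq:S}) one has $100<S_1/d<101$ and $1<S_j/d^j<1.03$ for $2\le j\le5$.
Example \ref{Ex.Low} gives
$$\alpha_5/d^5>8.3\cdot10^7,\qquad 1<\beta_5/d^5<6.1\cdot10^4,\qquad \gamma_5/d^5>13.$$
Therefore $\beta_5^2<4\alpha_5\gamma_5$. Passing to $R_X=P_X+6b^5+20b^3+6b$ increases the two outer coefficients and decreases the
absolute value of the middle one. So four of the five zeros of $H_X$ are non-real.
\end{Example}

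Next we let $n$ grow as well. A pole and a saddle point then compete, as they do for the partial sums of the exponential
series \cite{Szego}. The argument with harmonic functions in Step 4 below is taken from Sokal's proof \cite{Sokal} of the
Beraha--Kahane--Weiss theorem, which he used to show that chromatic roots are dense.

\begin{Proposition}\label{Prop.Dense}
The zeros of the nonzero polynomials $H_X$, for $X=X_n(d,2,\dots,2)$ with arbitrary $n,d,q$, are dense in $\C$.
\end{Proposition}
\begin{proof}
{\bf Step 1.} Put $b=\tanh a$, so that $t=-e^{2a}$. Suppose the statement is false. Then there is a disc $U$ in the $a$-plane
on which $\sinh a\cosh a\ne0$ and on which none of the nonzero polynomials $R_X(\tanh a)$ vanishes.

Fix $n$ and a real $\kappa>0$, and let $d\to\infty$ with $q=\lfloor\kappa d\rfloor$. Then $S_1/d\to1+\kappa$ and $S_j/d^j\to1$ for
$j\ge2$. Hence
$$\frac{R_X(b)}{Dd^n}\longrightarrow\Phi_{n,\kappa}(b):=[u^n]\frac{e^{\kappa bu}}{Q(u)}.$$
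This limit is a nonzero polynomial, as its coefficient of $b^n$ is $\sum_{j\le n}\kappa^j/j!$. By Hurwitz's theorem, no
$\Phi_{n,\kappa}(\tanh a)$ has a zero in $U$.

{\bf Step 2.} We have
$$\frac1{Q(u)}=\frac{\cosh a\,\sinh u}{u\cosh(u-a)}.$$
The poles of this function are the points $u_m=a+\pi i(m+\frac12)$, $m\in\Z$, and they are simple. Put
$\omega_m(a)=u_m\tanh a$ and $\psi(\zeta)=e^{\zeta-1}/\zeta$. For a real $\lambda>0$ the substitution $\zeta=\lambda bu$ gives
\begin{equation}\label{eq:F}
F_n(a):=\frac{\Phi_{n,\lambda n}(b)}{(e\lambda b)^n}
=\frac1{2\pi i}\oint\frac{\psi(\zeta)^n}{Q(\zeta/(\lambda b))}\,\frac{d\zeta}\zeta .
\end{equation}
The integral is over a small circle around $0$. The other poles of the integrand are the points $\lambda\omega_m(a)$.

We now choose $\lambda$. Each $\omega_m$ is holomorphic and non-constant, so there is $a_0\in U$ at which no $\omega_m$ is real.
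On a non-real ray $\zeta=\rho e^{i\theta}$ the function $\log|\psi|=\rho\cos\theta-1-\log\rho$ is strictly decreasing for
$0<\rho\le1$. It goes from $+\infty$ to $\cos\theta-1<0$. So for each $m$ there is exactly one $\lambda_m>0$ with
$$|\lambda_m\omega_m(a_0)|<1\quad\text{and}\quad|\psi(\lambda_m\omega_m(a_0))|=1.$$
As $\lambda_m\to0$ for $|m|\to\infty$, we may take $\lambda=\max_m\lambda_m$.

Let $I$ be the finite set of those $m$ for which $|\lambda\omega_m(a_0)|<1$, and consider the harmonic functions
$\phi_m(a)=\log|\psi(\lambda\omega_m(a))|$. By the choice of $\lambda$,
\begin{equation}\label{eq:max}
\max_{m\in I}\phi_m(a_0)=0.
\end{equation}
No $\phi_m$ is constant. Moreover $\phi_m\not\equiv\phi_l$ for $m\ne l$. Indeed, otherwise
$$\frac{\psi(\lambda\omega_m)}{\psi(\lambda\omega_l)}=\frac{u_l}{u_m}\exp\big(\pi i\lambda(m-l)\tanh a\big)$$
would be constant. But the second factor is periodic in $a$, and the first is a non-constant rational function.

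{\bf Step 3.} On the unit circle $|\psi|<1$ except at $\zeta=1$, and $1$ is not a pole for $a=a_0$. Indent the circle slightly
inwards at the poles $\lambda\omega_m(a_0)$ lying on it. We get a contour $\Gamma$ which encloses exactly the poles with $m\in I$,
and on which still $|\psi|<1$ away from $1$. Shrink $U$ to a disc around $a_0$, so small that the poles stay away from $\Gamma$.
Moving the contour in (\ref{eq:F}) to $\Gamma$ gives
$$F_n(a)=G_n(a)+\sum_{m\in I}c_m(a)\,\psi(\lambda\omega_m(a))^n.$$
Here the $c_m$ are holomorphic, nowhere zero and independent of $n$, and $G_n$ is the integral over $\Gamma$.
The functions $G_n$ are uniformly bounded. As $\log\psi(e^{i\theta})=-\theta^2/2+O(\theta^3)$, Laplace's method gives
$$\sqrt{2\pi n}\;G_n(a)\longrightarrow\frac1{Q(1/(\lambda b))}.$$
This limit vanishes only for a discrete set of $a$. Outside of this set, at every point where the numbers $0$ and $\phi_m(a)$,
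$m\in I$, are pairwise distinct, we obtain
\begin{equation}\label{eq:lim}
\frac1n\log|F_n(a)|\longrightarrow\phi(a):=\max\big(0,\ \max_{m\in I}\phi_m(a)\big).
\end{equation}
By Step 2 such points are dense in $U$.

{\bf Step 4.} By Step 1 the functions $\frac1n\log|F_n|$ are harmonic on $U$, and by Step 3 they are locally uniformly bounded above.
By Harnack's theorem and (\ref{eq:lim}), a subsequence converges locally uniformly to a harmonic function. This function agrees with the
continuous function $\phi$ on a dense set. Hence $\phi$ is harmonic.

Now $\phi\ge0$, and $\phi(a_0)=0$ by (\ref{eq:max}). So $\phi\equiv0$. Take $m\in I$ with $\phi_m(a_0)=0$. Then $\phi_m\le0$ attains its maximum
at $a_0$, hence it is constant. This contradicts Step 2.
\end{proof}

\section{The cases in which the zeros are real}\label{Sec.Real}
First we show that the bound $n\ge5$ of Proposition \ref{Prop.Fails} is the best possible.

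\begin{Proposition}\label{Prop.Low}
If $n\le4$, then $H_X$ is real-rooted.
\end{Proposition}
\begin{proof}
For $n\le1$ there is nothing to prove. We shall use $d_i^j-1\ge(2^j-1)(d_i-1)$, which gives
\begin{equation}\label{eq:Sbound}
S_j\ge(2^j-1)(S_1+n+1)-(n+1),\qquad\text{where }\ S_1+n+1\ge1.
\end{equation}
{\bf Case $n=2$.} Here $S_2\ge0$, so $R_X(0)=-\frac13DS_2-1<0$. Thus $R_X$ has two real zeros.

\noindent{\bf Case $n=3$.} If $S_1<0$, then $H_X=h_1t(1+t)$. If $S_1\ge0$, then $S_2>0$ and $S_3\ge24$. Hence
$R_X'(0)=4-\frac13D(S_1S_2+S_3)<0$, and the odd cubic $R_X$ has three real zeros.

\noindent{\bf Case $n=4$.} Here $R_X=P_X-(5b^4+10b^2+1)$. As $S_4\ge10$ and $D\ge2$, we have
$$R_X(0)=D\gamma_4-1\ge\tfrac{14}9-1>0.$$
If $S_1<0$, then $H_X=t(h_1+h_2t+h_1t^2)$ and $h_2-2h_1=R_X(0)>0$, so $H_X$ is real-rooted.

Let $S_1\ge0$. Then $S_2,S_3,S_4>0$, and so $\alpha_4,\beta_4>0$. It is enough to prove $\beta_4^2\ge4\alpha_4\gamma_4$. Indeed, then
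$R_X<P_X\le0$ at the two points $b=\pm\sqrt{\beta_4/(2\alpha_4)}$, and $R_X$ changes sign four times on the real line.

Put $x=S_1^2/S_2$, $y=S_1S_3/S_2^2$ and $z=S_4/S_2^2$. These numbers are non-negative. By Example \ref{Ex.Low},
\begin{align*}
\frac{36}{S_2^4}(\beta_4^2-4\alpha_4\gamma_4)&=(x+1+2y+2z)^2-\frac{5+7z}{15}\,(x^2+6x+3+8y+6z)\\
&=\frac{10-7z}{15}\,x^2+\frac65\,xz+4y(x+y)+\frac{20+64z}{15}\,y+\frac35\,z(1+2z).
\end{align*}
Only the first term can be negative. Set $V=\sum_i(d_i^2-1)$. Then $S_2=V-5$ and $S_4\le V^2+2V-5$.

If $V\ge36$, then $10S_2^2-7S_4\ge3V^2-114V+285>0$. So $10-7z>0$ and we are done.

If $V\le35$, then (\ref{eq:Sbound}) gives $30\ge S_2\ge3S_1+10$. Hence $S_1\le6$ and $x\le S_1/3\le2$. Therefore
$\frac7{15}zx^2\le\frac65xz$, and the sum of the first two terms is non-negative.
\end{proof}

Finally we treat equal degrees. Fix $d\ge2$. For $1\le r\le M-1$ let $R_{M,r}$ be the polynomial $R_X$ of the intersection of
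$r$ hypersurfaces of degree $d$ in $\P^{M-1}$, so that $n=M-r-1$. Put $R_{M,0}=R_{M,M}=0$.

\begin{Lemma}\label{Lem.Rec}
For $1\le r\le M-1$ one has

\vspace{2mm}

(I) \ $rR_{M,r+1}=R_{M,r}'+MR_{M-1,r}$,

\vspace{2mm}

(II) \ $MR_{M+1,r}=(b^2-1)\big(R_{M,r}'+r(d-1)R_{M,r+1}\big)+2(rd-M)\,bR_{M,r}+rd\,R_{M,r-1}$.
\end{Lemma}
\begin{proof}
Let $b\ne\pm1$, and put $Y=\coth u-b$ and $Z=\coth(du)-b$. For a rational function $F$ of $e^{2u}$ with finite limits at
$u=\pm\infty$, set
$$\Lambda(F)=\Res_{u=0}F-\tfrac12\big(F(+\infty)-F(-\infty)\big).$$
Then $R_{M,r}=\Lambda(Y^MZ^{-r})$ for $0\le r\le M$. For $r<M$ this is (\ref{eq:RP}) together with Proposition \ref{Prop.Formula};
both hold also for $r=0$, that is, for the projective space. For $r=M$ the function is regular at $0$ and both of its limits equal $1$.

(I) The functional $\Lambda$ commutes with $\partial_b$, and
$$\partial_b(Y^MZ^{-r})=-MY^{M-1}Z^{-r}+rY^MZ^{-r-1}.$$

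(II) One has $\Lambda(\partial_uF)=0$, since $\partial_uF$ has no residue and tends to $0$ at $\pm\infty$. Apply this to $F=Y^MZ^{-r}$, using
$$\partial_uY=(1-b^2)-2bY-Y^2,\qquad \partial_uZ=d\big((1-b^2)-2bZ-Z^2\big).$$
We get
\begin{multline*}
M\big((1-b^2)R_{M-1,r}-2bR_{M,r}-R_{M+1,r}\big)\\=rd\big((1-b^2)R_{M,r+1}-2bR_{M,r}-R_{M,r-1}\big).
\end{multline*}
Eliminating $MR_{M-1,r}$ by means of (I) gives (II).
\end{proof}

\begin{Proposition}\label{Prop.Equal}
Let $1\le r\le M-1$ and $R_{M,r}\ne0$. Then $R_{M,r}$ has only real zeros, and
$$R_{M-1,r}\prec R_{M,r},\qquad R_{M,r+1}\prec R_{M,r}.$$
\end{Proposition}
\begin{proof}
We use induction on $M$. For $M=2$ the statement is clear, as $R_{2,1}=d-1$ and $R_{1,1}=R_{2,2}=0$.
Assume it for $M$ and all $r$. Let $1\le r\le M$ be such that $f:=R_{M+1,r}\ne0$, and put $g:=R_{M,r}$.

{\bf Step 1.} We show that $g\prec f$ when $g=0$. By Example \ref{Ex.Small} there are two possibilities. Either $r=M$ and $f$ is a constant,
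or $(d,r)=(2,1)$ and $f$ is a power of $b^2-1$. In both cases $f$ has only real zeros.

{\bf Step 2.} We show that $g\prec f$ when $g\ne0$. In this case $r\le M-1$. By induction the zeros of $g$ are real, so they lie in $[-1,1]$.
Dividing Lemma \ref{Lem.Rec}(II) by $g$ gives
\begin{equation}\label{eq:ratio}
M\frac fg=(b^2-1)\Big(\frac{g'}g+r(d-1)\frac{R_{M,r+1}}g\Big)+2(rd-M)b+rd\,\frac{R_{M,r-1}}g.
\end{equation}
We have $g'\prec g$ and $R_{M,r+1}\prec g$. So, by (\ref{eq:Pick}), the large bracket has only simple poles, with positive residues.
These poles lie in $[-1,1]$, where $b^2-1\le0$. Hence all the residues of the first term of (\ref{eq:ratio}) are non-positive.

If $R_{M,r-1}\ne0$, then $g\prec R_{M,r-1}$ by induction. The quotient $g/R_{M,r-1}$ is not constant, so its reciprocal maps $\HH$ to $\HH$.
By (\ref{eq:Pick}), the last term of (\ref{eq:ratio}) has only simple poles, with negative residues.

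Thus all the poles of $f/g$ are real and simple, with negative residues. Moreover $\deg f=\deg g+1$, and both leading coefficients are positive.
So $f/g$ has the form (\ref{eq:Pick}) with $\alpha>0$, and $\im(f/g)>0$ on $\HH$. In particular the real polynomial $f$ has no zero in $\HH$,
and $\im(g/f)<0$ there. This is $g\prec f$.

{\bf Step 3.} By Lemma \ref{Lem.Rec}(I) one has $rR_{M+1,r+1}=f'+(M+1)g$. As $f'\prec f$ and $g\prec f$, we get $R_{M+1,r+1}\prec f$.
This completes the induction.
\end{proof}

Propositions \ref{Prop.Low}, \ref{Prop.Fails}, \ref{Prop.Dense} and \ref{Prop.Equal} give parts (a), (b), (c) and (d) of the Theorem.

\end{document}
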